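\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

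\title[A short proof of Shi's theorem]{A short proof of Shi's theorem on
theta series and generalized special cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $G=\rU(p,q)$, $\Sp(2n,\R)$ and $\rO^*(2n)$, Shi constructed a theta
series whose non-degenerate Fourier terms are multiples of the Poincar\'e
duals of generalized special cycles, and showed that the multiplier is a
nonzero analytic function on the dual group. We give a short proof that
treats the three families at once. Closedness of the Schwartz form is read
off from the value of its holomorphic factor at one matrix. Duality follows
from a Thom lemma for integrable forms, whose hypothesis amounts to the
convergence of the theta series, so no decay estimate on the normal bundle
is needed. Non-vanishing rests on the inequality $\cosh 2X\geq 1+2X^2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
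\tableofcontents

\section{Introduction}

\subsection{Generalized special cycles}
We consider three families of real reductive dual pairs $(G,G')$. In each,
$G$ is the isometry group of a non-degenerate form $(\,,)$ on a right vector
space $V$ over $\KK=\C$, $\R$ or $\HH$, and $m\geq1$.
\begin{enumerate}
\item Case A: $V=\C^{p+q}$ is Hermitian, $G=\rU(p,q)$ and $G'=\rU(m,m)$,
where $m=r+s$, $0\le r\le p$ and $0\le s\le q$.
\item Case B: $V=\R^{2n}$ is symplectic, $G=\Sp(2n,\R)$ and $G'=\rO(m,m)$,
where $m=2r\le 2n$.
\item Case C: $V=\HH^n$ is skew Hermitian, $G=\rO^*(2n)$ and $G'=\Sp(m,m)$,
where $m=r\le n$.
\end{enumerate}
Let $D$ be the symmetric space of $G$, let $\Gamma$ be a neat cocompact
congruence subgroup, and put $M=\Gamma\backslash D$. Let $\cL$ be a
$\Gamma$-stable lattice of $m$-tuples of vectors. We allow any totally real
ground field (Section \ref{arith}), but leave its other real places out of
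the notation.

Call $\bx\in V^m$, or its Gram matrix $\beta=(\bx,\bx)$, \emph{admissible}
if $\beta$ is non-degenerate and, in case A, of signature $(r,s)$. Let $U$ be
the span of such an $\bx$. The stabilizer $G_\bx$ is the isometry group of
$U^\perp$. Each point $z'$ of the symmetric space $D(U)$ of $U$ gives a
$G_\bx$-orbit
\[
D_{\bx,z'}=\{z'\oplus z_1\mid z_1\in D(U^\perp)\}\subset D .
\]
This is a totally geodesic complex submanifold, whose complex codimension we
call $d'$. For $\bx\in\cL$ its image $C_{\bx,z'}$ in $M$ is the
\emph{generalized special cycle} of Shi \cite{Shi}. Its homology class
$[C_\bx]$ does not depend on $z'$. Let $[C_\beta]$ be the sum of these classes
over the finitely many $\Gamma$-orbits in
$\cL_\beta=\{\bx\in\cL\mid(\bx,\bx)=\beta\}$.

Shi defines a $G$-invariant $(d',d')$-form $\varphi$ on $D$ with values in the
Schwartz space $\cS(V^m)$; see Definition \ref{defphi}. The metaplectic cover
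$\tilde G'$ acts on $\cS(V^m)$ by the Weil representation $\omega$. Put
\[
\varphi(z,g',\by)=(\omega(g')\varphi)(z,\by),\qquad
\theta_{\cL,\beta,\varphi}(z,g')=\sum_{\by\in\cL_\beta}\varphi(z,g',\by).
\]
The latter is the Fourier term of index $\beta$ of the theta series of
$\varphi$. For $a\in\GL_m(\KK)$, let $m'(a)$ be a lift to $\tilde G'$ of the
corresponding element of the Siegel Levi subgroup. We give new proofs of the
three main results of \cite{Shi}, numbered there 1.3, 1.5 and 1.6 (the last
two are restated there as 6.4 and 6.5).

\begin{theorem}\label{thmclosed}
We have $d\varphi=0$.
\end{theorem}

\begin{theorem}\label{thmPD}
Let $\bx\in\cL$ be admissible and $\beta=(\bx,\bx)$. Then, in $H^{2d'}(M,\C)$,
\begin{align*}
\Big[\sum_{\by\in\Gamma\bx}\varphi(z,g',\by)\Big]
   &=\kappa(g',\beta)\,\PD([C_\bx]),\\
[\theta_{\cL,\beta,\varphi}(z,g')]&=\kappa(g',\beta)\,\PD([C_\beta]),
\end{align*}
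where $\kappa$ depends only on $g'$ and $\beta$ and is real analytic in $g'$.
\end{theorem}

\begin{theorem}\label{thmnonzero}
For $\beta$ as above there is $a\in\GL_m(\KK)$ such that
$\kappa(m'(ta^{-1}),\beta)\ne0$ for all large real $t$. Hence
$\kappa(\cdot,\beta)$ is nonzero over a dense open subset of the component of
$G'$ containing this ray. In cases A and C that component is all of $G'$.
\end{theorem}

\begin{remark}
Two points in \cite{Shi} need to be read with care. In case B the group $G'$ is
disconnected, and ``generic'' in \cite[Theorem 1.6]{Shi} must be understood as
in Theorem \ref{thmnonzero}, since $\kappa(\cdot,\beta)$ can vanish on a whole
component (Remark \ref{example}). In case C with $r=n$, the formula for
$\varphi$ in \cite{Shi} involves a negative power of a determinant. Definition
\ref{defphi} supplies a form for which the theorems hold in that case too.
\end{remark}

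\subsection{Related works}
In case A with $U$ definite, the theorems are due to Kudla and Millson
\cite{KMI,KMII,KM90}, who also evaluate $\kappa$. Their forms were later
derived from superconnections by Garcia \cite{Garcia} and, for orthogonal
groups, from the Mathai--Quillen form by Branchereau \cite{Bra}. For
generalized special cycles we know of no proof other than \cite{Shi}. We use
the following earlier ideas.
\begin{enumerate}
\item The cycles and the form $\varphi$ are Shi's. So is the plan of
unfolding to a tube as Kudla and Millson do, and then dilating $\bx$ to isolate
the leading term of $\varphi$.
\item The holomorphic factor of $\varphi$ is due to Anderson \cite{And} and is
built from the harmonic polynomials of Kashiwara and Vergne \cite{KV}; for
unitary groups see also \cite[Th\'eor\`eme 3.1]{Ber}. Our proof of Theorem
\ref{thmclosed} extends the Fock model calculation known in the definite case
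\cite{KM90,BMM}.
\item Lemma \ref{thom} is a variant of the Thom lemma
\cite[Theorem 2.1]{KM88}. Its proof plays a primitive of linear growth against
Gaffney's cutoff \cite{Gaf}, a device used for $L^2$ harmonic forms by Jost and
Zuo \cite{JZ}, Hitchin \cite{Hit}, and Cao and Xavier \cite{CX}.
\end{enumerate}

\subsection{Sketch of the proof of the main theorems}
In \cite{Shi}, closedness is deduced from Anderson's global theta lifts and
Hodge theory on a compact quotient, and a Casimir computation is mentioned as
an alternative. We observe instead that at one matrix the holomorphic factor
$\phi^+$ is the top wedge of the conormal space of the cycle. The differential
wedges it with one more conormal covector, which gives zero.

The longest argument of \cite{Shi}, its Section 7, uses perturbation of
eigenvectors to show that $\varphi$ decays along the normal fibers faster than
volume grows. We do not need this. The Thom lemma holds for closed forms that
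are merely integrable on the tube $\Gamma_\bx\backslash D$. Unfolding
identifies the integral in question with the integral of a convergent theta
series over the compact manifold $M$.

For non-vanishing we divide by the total mass of the Gaussian. It is then
enough to know that this mass concentrates on the cycle, and no Hessian has
to be computed. We do not pursue the explicit asymptotic constants of
\cite[Section 8]{Shi}, which do not enter the theorems.

\subsection{Outline of the paper}
Sections \ref{seccycles} and \ref{secweil} set up the cycles and the Weil
representation. Sections \ref{secform}, \ref{secthom} and \ref{secasymp}
prove Theorems \ref{thmclosed}, \ref{thmPD} and \ref{thmnonzero} in turn. From
\cite{Shi} and \cite{And} we use only definitions.

\subsection{Notations and conventions}
In cases B and C we put $p=q=n$ and $s=r$, and we put $\epsilon=1$ in case B and
$\epsilon=-1$ in case C. Let $\ell=r+s$ in case A and $\ell=r$ otherwise. The
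indices $\alpha$, $\mu$ and $j$ run from $1$ to $p$, $q$ and $\ell$
respectively. We fix a $G$-invariant metric on $D$ and use complex orientations.
We write $\Gamma_\bx=\Gamma\cap G_\bx$.

\part{The cycles}

\section{Generalized special cycles}\label{seccycles}

\subsection{A common matrix model}\label{model}
Identify $V$ (in case B, $V\otimes\C$) with $\C^p\oplus\C^q$, with basis
$e_1,\dots,e_{p+q}$ and Hermitian form $\mathrm{diag}(1_p,-1_q)$. In cases B and
C, $G$ is the centralizer in $\rU(n,n)$ of the map
$(y',y'')\mapsto(\epsilon\bar y'',\bar y')$, which gives the real or
quaternionic structure. The space $D$ is the $G$-orbit of the negative subspace
$z_0=0\oplus\C^q$. The stabilizer of $z_0$ and the tangent space there are
\[
K=\left\{\begin{pmatrix}k_1&0\\0&\bar k_2\end{pmatrix}\right\},\qquad
\p_0=\left\{X_A=\begin{pmatrix}0&A\\A^*&0\end{pmatrix}\ \middle|\
A\in\p_+\right\}.
\]
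In case A, $(k_1,k_2)\in\rU(p)\times\rU(q)$ and $\p_+=M_{p\times q}(\C)$. In
cases B and C we impose in addition $k_1=k_2$ and $A^\T=\epsilon A$. The
complexification $K_\C$, which is $\GL_p\times\GL_q$ or $\GL_n$, acts on $\p_+$
by $A\mapsto k_1Ak_2^\T$.

Put $\xi_{\alpha\mu}(A)=A_{\alpha\mu}$. Let $S$ be the set of all pairs
$(\alpha,\mu)$ in case A, of those with $\alpha\le\mu$ in case B, and of those
with $\alpha<\mu$ in case C. The $\xi_{\alpha\mu}$ indexed by $S$ form a basis
of $\p_+^*$. Their ordered products $\xi_J$, for $J\subset S$, form a basis of
$\bigwedge\p_+^*$, and $\xi_J^\vee$ denotes the dual basis. We also view the
$\xi_{\alpha\mu}$ and their conjugates as elements of
$\p^*=\mathrm{Hom}_\R(\p_0,\C)$.

Identify $V^m$ with $M_{(p+q)\times\ell}(\C)$. In case B the $j$-th column
attached to $(x_1,\dots,x_{2r})$ is $x_j-ix_{r+j}$. Let $|\by|$ be the Euclidean
norm of a matrix. The \emph{standard tuple} is
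\[
\bx_0=(e_1,\dots,e_r,e_{p+1},\dots,e_{p+s})\ \text{ in case A},\qquad
\bx_0=(e_1,\dots,e_r)\ \text{ otherwise}.
\]
It is admissible, and $D_0=G_{\bx_0}z_0$ is one of the spaces $D_{\bx_0,z'}$.
Its tangent space at $z_0$ is
\begin{equation}\label{tangent}
\ft=\{X\in\p_0\mid X\bx_0=0\}
   =\{X_A\mid A_{\alpha\mu}=0\text{ for }(\alpha,\mu)\in I\},
\end{equation}
where $I=\{(\alpha,\mu)\in S\mid\alpha\le r\text{ or }\mu\le s\}$. Thus
$d'=|I|$.

All admissible Gram matrices are equivalent. For each admissible $\beta$ we fix
$a\in\GL_m(\KK)$ such that $\bx_0a$ has Gram matrix $\beta$. By Witt's theorem,
\begin{equation}\label{witt}
\{\bx\in V^m\mid(\bx,\bx)=\beta\}=G\,\bx_0a .
\end{equation}

\subsection{The arithmetic quotient}\label{arith}
As in \cite[Section 2]{Shi}, we start from an anisotropic Hermitian or skew
Hermitian space $\mathsf V$ over a CM extension of a totally real field, or over
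a quaternion algebra with totally real center. At one real place its isometry
group is $G$, and the completion of $\mathsf V^\ell$ is $V^m$. At the other real
places it is definite. The group $\Gamma$ is a neat congruence subgroup of the
isometry group of $\mathsf V$. Thus $\Gamma$ acts freely on $D$, and no
eigenvalue of an element of $\Gamma$ is a nontrivial root of unity. Finally
$\cL=L^\ell$ for a $\Gamma$-stable lattice $L\subset\mathsf V$.

Arithmetic quotients of anisotropic groups are compact \cite[\S8]{Borel}. Hence
$M$ and the $\Gamma_\bx\backslash D_{\bx,z'}$ are compact. The set $\cL_\beta$
lies in a lattice and is bounded at the definite places, so
\begin{equation}\label{conv}
\sum_{\by\in\cL_\beta}(1+|\by|^2)^{-N}<\infty\qquad\text{for some }N.
\end{equation}
By \eqref{witt} and cocompactness, all $\Gamma$-orbits in $\cL_\beta$ meet one
bounded subset of $V^m$. So there are finitely many of them.

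\begin{lemma}\label{cycle}
For admissible $\bx\in\cL$, the map
$\Gamma_\bx\backslash D_{\bx,z'}\to C_{\bx,z'}$ is injective outside a null set.
Hence $[C_\bx]$ is the image of the fundamental class of
$\Gamma_\bx\backslash D_{\bx,z'}$, and it is independent of $z'$.
\end{lemma}

\begin{proof}
We may assume that $D(U^\perp)$ is not a point. The stabilizer in $G_\bx$ of
$z_1\in D(U^\perp)$ acts irreducibly on the subspace $z_1$. The intersection of
all the $z_1$ is a proper invariant subspace of it, hence zero. The same holds
for their complements in $U^\perp$. So, as $z$ runs over $D_{\bx,z'}$, the
definite subspaces $\bigcap z$ and $\bigcap z^\perp$ have sum $U$ (in case B,
$U\otimes\C$).

If $\gamma\in\Gamma$ preserves $D_{\bx,z'}$, it therefore preserves $U$ and a
positive definite form on $U$. On the rational span of $\bx$ it then preserves a
lattice and, at every real place, a definite form. So it has finite order there,
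and $\gamma\in\Gamma_\bx$ by neatness. Thus for $\gamma\notin\Gamma_\bx$ the set
$D_{\bx,z'}\cap\gamma D_{\bx,z'}$ is a proper analytic subset of $D_{\bx,z'}$,
and the map is injective outside the union of these sets. Finally, $D(U)$ is
connected, so the maps $\Gamma_\bx\backslash D(U^\perp)\to M$ given by different
$z'$ are homotopic.
\end{proof}

\part{The Schwartz form}

\section{The Weil representation}\label{secweil}

\subsection{The Schr\"odinger model}\label{schr}
Let $\varphi_0(\by)=e^{-\pi|\by|^2}$. We use the following standard facts
\cite{Howe}, \cite[Chapter 4]{Fol}.
\begin{enumerate}
\item[(W1)] The group $\tilde G'$ is a Lie subgroup of the metaplectic group
acting on $\cS(V^m)$, and it commutes with the action
$\omega(g)\psi(\by)=\psi(g^{-1}\by)$ of $G$. The kernel of $\tilde G'\to G'$
acts by signs, and $\omega(m'(b))\psi(\by)=c(b)\psi(\by b)$ with $c(b)\ne0$.
\item[(W2)] The metaplectic group has an analytic Iwasawa decomposition. The
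solvable factor acts through scalars, linear substitutions and multiplication by
imaginary quadratic exponentials. The compact factor preserves each of the finite
dimensional spaces $\{P\varphi_0\mid P\text{ a polynomial},\ \deg P\le k\}$.
\end{enumerate}
By (W2), for a polynomial $P$ on the real vector space $V^m$ we have
\begin{equation}\label{gauss}
\omega(g')(P\varphi_0)(\by)=P_{g'}(\by)\,e^{\pi i\tau_{g'}[\by]},\qquad
\deg P_{g'}\le\deg P .
\end{equation}
Here $\tau_{g'}$ is a complex quadratic form with positive definite imaginary
part. Both $\tau_{g'}$ and the coefficients of $P_{g'}$ are real analytic in
$g'$.

At each definite place the Schwartz function used in \cite{Shi} is the Gaussian.
By \eqref{gauss} with $P=1$, its metaplectic translates vanish nowhere and are
analytic in the group variable. By invariance and Witt's theorem, their values
on $\cL_\beta$ depend only on $\beta$. So these places multiply the sums in
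Theorem \ref{thmPD}, and hence $\kappa$, by one nowhere vanishing analytic
factor. We omit them from now on.

Let $\cC^k=(\bigwedge^k\p^*\otimes\cS(V^m))^K$. An element $\psi\in\cC^k$ and a
tuple $\by$ define a form $\psi(z,\by)$ on $D$, whose value at $z=gz_0$ is the
$g$-translate of $\psi(g^{-1}\by)$. This identifies $\cC^k$ with the
$G$-invariant $\cS(V^m)$-valued $k$-forms. The exterior derivative becomes
$d=\sum_iX_i^*\wedge\omega(X_i)$, where $X_i$ and $X_i^*$ are dual bases of
$\p_0$ and $\p_0^*$ \cite[Chapter II]{BW}. It commutes with $\omega(g')$.

\subsection{The Fock model}
Split $\by$ into its first $p$ rows $y'$ and its last $q$ rows $y''$, and use
the complex coordinates $w=(w',w'')=(\bar y',y'')$. For each entry of $w$ define
the operators
\begin{align*}
\hat u&=\tfrac12(w-\pi^{-1}\partial_{\bar w}),&
\hat u^*&=\tfrac12(\bar w+\pi^{-1}\partial_w),\\
\hat v&=\tfrac12(\bar w-\pi^{-1}\partial_w),&
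\hat v^*&=\tfrac12(w+\pi^{-1}\partial_{\bar w}).
\end{align*}
The starred operators kill $\varphi_0$. The only nonzero commutators are
$[\hat u^*,\hat u]=[\hat v^*,\hat v]=1/2\pi$, for one and the same entry. For a
polynomial $P$ in two matrix variables $u=(u',u'')$ and $v=(v',v'')$, put
$\iota(P)=P(\hat u,\hat v)\varphi_0$. Then $\iota$ carries $\partial_u$ and
$\partial_v$ to $2\pi\hat u^*$ and $2\pi\hat v^*$. For homogeneous $P$,
induction on the degree gives
\begin{equation}\label{top}
\iota(P)=\big(P(w,\bar w)+\text{terms of lower degree}\big)\varphi_0 .
\end{equation}
Summing over all $\alpha$, $\mu$ and $j$, put
\[
Q(u)=\sum u'_{\alpha j}u''_{\mu j}\,\xi_{\alpha\mu},\qquad
\bar Q(u)=\sum u'_{\alpha j}u''_{\mu j}\,\bar\xi_{\alpha\mu}.
\]

\begin{lemma}\label{differential}
For a polynomial $P(u,v)$ with values in $\bigwedge\p^*$,
\[
d\,\iota(P)=\iota\Big(2\pi\big(Q(u)+\bar Q(v)\big)\wedge P
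-\frac1{2\pi}\big(\bar Q(\partial_u)+Q(\partial_v)\big)\wedge P\Big).
\]
\end{lemma}

\begin{proof}
Differentiating $\psi(e^{-tX_A}\by)$ at $t=0$ gives
\[
\omega(X_A)=-\sum A_{\alpha\mu}\big(w''_{\mu j}\partial_{\bar w'_{\alpha j}}
+w'_{\alpha j}\partial_{\bar w''_{\mu j}}\big)+\text{complex conjugate}.
\]
With the indices suppressed,
$-(w''\partial_{\bar w'}+w'\partial_{\bar w''})
=2\pi(\hat u'\hat u''-\hat v'^*\hat v''^*)$.
Complex conjugation exchanges $\hat u$ with $\hat v$ and $\hat u^*$ with
$\hat v^*$. The formula follows.
\end{proof}

\section{The special Schwartz class}\label{secform}

\subsection{Construction}
Exclude for the moment case C with $r=n$. Write $k^\T u=(k_1^\T u',k_2^\T u'')$,
and let $K_\C$ act on $\C[u]$ by $(kP)(u)=P(k^\T u)$. In case A put
\[
f=\big(\det(u'_{\alpha j})_{\alpha,j\le r}\big)^{q-s}
  \big(\det(u''_{\mu,r+j})_{\mu,j\le s}\big)^{p-r},\qquad
\chi(k)=(\det k_1)^s(\det k_2)^r .
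\]
In cases B and C put
\[
f=\big(\det(u'_{\alpha j})_{\alpha,j\le r}\big)^{n-r+\epsilon},\qquad
\chi(k)=(\det k_1)^r .
\]
Upper triangular matrices preserve the lines through
$\xi_I^\vee\in\bigwedge^{d'}\p_+$ and $f\in\C[u]\otimes\chi$. Counting how often
each index occurs in $I$ shows that the two weights agree. With exponents
denoting repetition, both are $(q^r,s^{p-r};p^s,r^{q-s})$ in case A and
$((n+\epsilon)^r,r^{n-r})$ otherwise.

By highest weight theory there is thus a unique $K_\C$-map
$\bigwedge^{d'}\p_+\to\C[u]\otimes\chi$ that sends $\xi_I^\vee$ to $f$ and kills
the orthogonal complement of the submodule generated by $\xi_I^\vee$. We regard
it as a polynomial $\phi^+(u)$ with values in $\bigwedge^{d'}\p_+^*$. This is
Anderson's form. Its $\xi_I$-coefficient is $f$, and all its coefficients lie in
the span of $K_\C f$. If $k^*$ denotes pullback by $A\mapsto k_1Ak_2^\T$, then
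\begin{equation}\label{equiv}
k^*\phi^+(u)=\chi(k)\,\phi^+(k^\T u),\qquad k^*Q(u)=Q(k^\T u).
\end{equation}
The second identity holds because $Q(u)(A)=\mathrm{tr}(u'^\T Au'')$.

\begin{definition}\label{defphi}
Put $\phi^-(v)=\overline{\phi^+(\bar v)}$ and
$\varphi=\iota\big(\phi^+(u)\wedge\phi^-(v)\big)$. In case C with $r=n$, where
$I=S$, use the same construction with $f=1$ and $\chi=(\det k_1)^{n-1}$.
\end{definition}

For $k\in K$ the substitution $\by\mapsto k^{-1}\by$ is the unitary substitution
$w\mapsto k^\T w$, and $|\chi(k)|=1$. Hence $\varphi\in\cC^{2d'}$. Up to a
nonzero constant it is the form of \cite[Section 5]{Shi}, whose Fock variables
are $u^-=2\sqrt2\pi u$ and $u^+=-2\sqrt2\pi v$.

\subsection{Closedness}
The matrix $\bx_0$ is real, so $w=\bx_0$ at the point $\by=\bx_0$.

\begin{lemma}\label{value}
We have $\phi^+(\bx_0)=\xi_I$.
\end{lemma}

\begin{proof}
Take $k_1=\mathrm{diag}(1_r,2\cdot1_{p-r})$ and
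$k_2=\mathrm{diag}(1_s,2\cdot1_{q-s})$. Then $k^\T\bx_0=\bx_0$, so
$\phi^+(\bx_0)$ is an eigenvector of $k^*$ by \eqref{equiv}. Its
$\xi_I$-coefficient is $f(\bx_0)=1$. Now $k^*$ multiplies $\xi_{\alpha\mu}$ by
$1$ or $2$ if $(\alpha,\mu)\in I$, and by $4$ if $(\alpha,\mu)\in S\setminus I$.
So every other $\xi_J$ with $|J|=|I|$ has a larger eigenvalue than $\xi_I$, and
cannot occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmclosed}]
By Lemma \ref{differential} and complex conjugation, it suffices to show that
\[
\bar Q(\partial_u)\wedge\phi^+(u)=0\qquad\text{and}\qquad
Q(u)\wedge\phi^+(u)=0 .
\]
Call the $j$-th column of $u'$ \emph{active} if $j\le r$, and the $j$-th column
of $u''$ active if $j>r$. For each $j$ exactly one of the two is active. The
polynomial $f$ involves only active columns, and $K_\C$ acts column by column.
So $\phi^+$ involves only active columns. Every operator
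$\partial_{u'_{\alpha j}}\partial_{u''_{\mu j}}$ therefore kills it, which gives
the first identity.

It is enough to prove the second identity on the dense set where the active
columns of $u'$ are linearly independent, and so are those of $u''$. By
\eqref{equiv} we may then assume that the active columns of $u$ are those of
$\bx_0$. In that case $\phi^+(u)=\xi_I$ by Lemma \ref{value}. Moreover
$u'_{\alpha j}u''_{\mu j}=0$ whenever $\alpha>r$ and $\mu>s$, because the active
factor vanishes. So $Q(u)$ is a linear combination of the factors of $\xi_I$, and
$Q(u)\wedge\xi_I=0$.
\end{proof}

Let $\nu=\deg f$. By \eqref{top} and Lemma \ref{value},
\begin{equation}\label{leading}
\varphi=(P_0+P_1+\dots+P_{2\nu})\varphi_0,\qquad
P_{2\nu}(\bx_0)=\xi_I\wedge\bar\xi_I ,
\end{equation}
where $P_k$ is a $K$-equivariant polynomial map $V^m\to\bigwedge^{2d'}\p^*$,
homogeneous of degree $k$.

\part{Duality and non-vanishing}

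\section{Poincar\'e dual and integrable Thom forms}\label{secthom}

\subsection{The tube}
Let $\bx\in\cL_\beta$ be admissible, and write $\bx=g\bx_0a$ as in \eqref{witt}.
Our forms are $G$-invariant, so we may replace $(\Gamma,\cL,\bx)$ by
$(g^{-1}\Gamma g,g^{-1}\cL,g^{-1}\bx)$ and assume that $\bx=\bx_0a$. Then
$G_\bx=G_{\bx_0}$. Put
\[
E=\Gamma_\bx\backslash D,\qquad Z=\Gamma_\bx\backslash D_0,\qquad
h(gz_0)=|g^{-1}\bx_0|^2\quad(g\in G).
\]
The compact manifold $Z$ represents $[C_\bx]$ by Lemma \ref{cycle}. The function
$h$ is $G_\bx$-invariant, so it descends to $E$.

\begin{lemma}\label{integrable}
We have $\int_E(1+h)^{-N}<\infty$. Consequently, for $\psi\in\cC^k$ the form
$\psi(z,\bx)$ is integrable on $E$, and its $L^1$ norm is bounded by a Schwartz
seminorm of $\psi$.
\end{lemma}

\begin{proof}
With $z=gz_0$ as the variable of integration, unfolding gives
\[
\int_E(1+|g^{-1}\bx|^2)^{-N}=\int_M\sum_{\by\in\Gamma\bx}(1+|g^{-1}\by|^2)^{-N}.
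\]
On the right $g$ can be kept in a compact set, so the integral is finite by
\eqref{conv}. Both assertions follow, since $|g^{-1}\bx|^2=|g^{-1}\bx_0a|^2$ is
comparable to $h(z)$ and $|\psi(z,\bx)|=|\psi(g^{-1}\bx)|$.
\end{proof}

The manifold $D$ is complete, simply connected and nonpositively curved, and
$D_0$ is complete and totally geodesic. We use three standard consequences
\cite[\S3]{BO}, \cite[II.2.2 and II.2.4]{BH}. The exponential map of the normal
bundle of $D_0$ is a diffeomorphism onto $D$. The resulting projection
$\pr:D\to D_0$ is $1$-Lipschitz. The distance between two geodesics is a convex
function of time.

Let $\rho$ be the distance to $D_0$, and let $F=\pr^{-1}(z_0)$. For
$0\le t\le1$ define $H_t(\exp Y)=\exp(tY)$ on normal vectors $Y$. Then $H_0=\pr$,
$H_1=\mathrm{id}$ and $|\partial_tH_t|=\rho$. Each $H_t$ is $1$-Lipschitz by
convexity, because $H_0$ and $H_1$ are. These maps commute with $G_\bx$, and so
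descend to $E$.

\begin{lemma}[Thom lemma]\label{thom}
Let $\Phi$ be a closed $G_\bx$-invariant $2d'$-form on $D$ that is integrable on
$E$. Then $\Phi$ is integrable over $F$, and for every bounded closed form $\eta$
on $E$ of degree $\dim_\R Z$,
\[
\int_E\eta\wedge\Phi=\int_F\Phi\cdot\int_Z\eta .
\]
\end{lemma}

\begin{proof}
The homotopy formula gives $\eta-\pr^*\eta=d\Xi$, where
\[
\Xi(Y_1,Y_2,\dots)=\int_0^1\eta(\partial_tH_t,\,dH_tY_1,\,dH_tY_2,\dots)\,dt .
\]
Thus $\pr^*\eta$ is bounded and $|\Xi|=O(\rho)$. Choose a smooth function $\zeta$
equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
$\zeta_R=\zeta(\rho/R)$. This has compact support in $E$. The form $d\zeta_R$ is
$O(1/R)$ and is supported where $R\le\rho\le2R$, so $d\zeta_R\wedge\Xi$ is bounded
independently of $R$. By Stokes' theorem,
\[
\int_E\zeta_R\,(\eta-\pr^*\eta)\wedge\Phi=-\int_Ed\zeta_R\wedge\Xi\wedge\Phi
=O\Big(\int_{\rho\ge R}|\Phi|\Big).
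\]
Letting $R\to\infty$ gives $\int_E\eta\wedge\Phi=\int_E\pr^*\eta\wedge\Phi$.

Fubini's theorem, applied to the integrable form $\pr^*\vol_Z\wedge\Phi$, shows
that $\Phi$ is integrable over almost every fiber of $\pr$. The group $G_\bx$
permutes the fibers of $D\to D_0$ transitively and preserves their orientations.
So all fiber integrals converge and equal $\int_F\Phi$. Integrating
$\pr^*\eta\wedge\Phi$ along the fibers finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thmPD}}
By Theorem \ref{thmclosed} and (W1), $\omega(g')\varphi$ is a closed element of
$\cC^{2d'}$. By Lemma \ref{integrable}, Lemma \ref{thom} applies to
$\Phi=\varphi(z,g',\bx)$. Define
\[
\kappa(g',\beta)=\int_F\varphi(z,g',\bx_0a).
\]
This depends only on $g'$ and $\beta$. By \eqref{conv}, the series
$\sum_{\by\in\Gamma\bx}\varphi(z,g',\by)$ converges locally uniformly with all
its derivatives, and so defines a closed form on $M$. A closed form $\eta$ on $M$
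pulls back to a bounded form on $E$. In degree $\dim_\R Z$ we therefore get
\[
\int_M\eta\wedge\sum_{\by\in\Gamma\bx}\varphi(z,g',\by)
=\int_E\eta\wedge\varphi(z,g',\bx)=\kappa(g',\beta)\int_Z\eta .
\]
By Poincar\'e duality this is the first identity of the theorem. Summing over
the orbits in $\cL_\beta$ gives the second.

It remains to prove analyticity. Lemma \ref{thom} with $\eta=\pr^*\vol_Z$ gives
\begin{equation}\label{kappa}
\kappa(g',\beta)=\lambda(\omega(g')\varphi),\qquad
\lambda(\psi)=\frac1{\vol(Z)}\int_E\pr^*\vol_Z\wedge\psi(z,\bx).
\end{equation}
By Lemma \ref{integrable}, $\lambda$ is continuous on $\cC^{2d'}$. Averaging
over $K$ extends it continuously to $\bigwedge^{2d'}\p^*\otimes\cS(V^m)$. For a
fixed polynomial $P$ with values in $\bigwedge^{2d'}\p^*$, the map
$\tau\mapsto Pe^{\pi i\tau[\cdot]}$ into this space is holomorphic on
$\mathrm{Im}\,\tau>0$. So by \eqref{gauss}, $\kappa(g',\beta)$ is a finite sum of
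holomorphic functions of $\tau_{g'}$ with coefficients analytic in $g'$. \qed

\section{Asymptotics of the fiber integral}\label{secasymp}

We keep the notation of Section \ref{secthom}.

\begin{lemma}\label{majorant}
We have $h=\ell$ on $Z$, and $h\ge\ell+b\rho^2$ on $E$ for some $b>0$.
\end{lemma}

\begin{proof}
By $G_\bx$-invariance it suffices to consider $z=e^Xz_0$ with $X\in\ft^\perp$, so
that $\rho(z)$ is the length of $X$. The matrix $X$ is Hermitian and exchanges
$\C^p$ and $\C^q$, while each column of $\bx_0$ lies in one of these two spaces.
Hence the odd powers of $X$ contribute nothing to
$\mathrm{tr}(\bx_0^*e^{-2X}\bx_0)$, and
\[
h(z)=\mathrm{tr}(\bx_0^*e^{-2X}\bx_0)=\mathrm{tr}(\bx_0^*\cosh(2X)\bx_0)
\ge\ell+2|X\bx_0|^2,
\]
with equality at $X=0$. By \eqref{tangent}, the linear map $X\mapsto X\bx_0$ is
injective on $\ft^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmnonzero}]
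By (W1), \eqref{kappa} and \eqref{leading}, $\kappa(m'(ta^{-1}),\beta)$ is a
nonzero multiple of
\[
J(t)=\int_E\pr^*\vol_Z\wedge\varphi(z,t\bx_0)
=\sum_{k=0}^{2\nu}t^k\int_Ec_k\,e^{-\pi t^2h},
\]
where $\pr^*\vol_Z\wedge P_k(z,\bx_0)=c_k\vol_E$. The functions $c_k$ are
continuous, and they are $O(h^\nu)$ because $h\ge1$. By $G_\bx$-invariance they
are constant on $Z$. Moreover $c_{2\nu}(z_0)\ne0$, since \eqref{tangent} shows
that $\xi_I\wedge\bar\xi_I$ is a nonzero form of top degree on $\p_0/\ft$.

We now apply Laplace's principle. Let $W_t=\int_Ee^{-\pi t^2h}$, and let
$\mathbb E_t$ be the average for the probability measure
$W_t^{-1}e^{-\pi t^2h}\vol_E$. For $\delta>0$ and $t\ge1$,
\begin{align*}
W_t&\ge e^{-\pi t^2(\ell+\delta)}\,\vol\{h<\ell+\delta\},\\
\int_{h\ge\ell+2\delta}h^\nu e^{-\pi t^2h}
&\le e^{-\pi(t^2-1)(\ell+2\delta)}\int_Eh^\nu e^{-\pi h}.
\end{align*}
The volume is positive by Lemma \ref{majorant}, and the integrals are finite by
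Lemma \ref{integrable}. So the contribution of $\{h\ge\ell+2\delta\}$ to
$\mathbb E_t|c_k-c_k(z_0)|$ tends to $0$ as $t\to\infty$. On the complement we
have $\rho^2<2\delta/b$. As $Z$ is compact, $|c_k-c_k(z_0)|$ is uniformly small
there when $\delta$ is small. Hence $\mathbb E_t(c_k)\to c_k(z_0)$ for every $k$,
and
\[
\frac{J(t)}{t^{2\nu}W_t}=\sum_{k=0}^{2\nu}t^{k-2\nu}\,\mathbb E_t(c_k)
\longrightarrow c_{2\nu}(z_0)\ne0 .
\]
This proves the first assertion. The others follow because a nonzero analytic
function on a connected manifold has a nowhere dense zero set, and $\rU(m,m)$ and
$\Sp(m,m)$ are connected.
\end{proof}

\begin{remark}\label{example}
In case B the restriction to a component is necessary. Take $n=r=1$. Then $F=D$ is
the hyperbolic plane, $\by=(y',y'')\in\C^2$, and
\[
\varphi=\Big(|y'|^2-\frac1{2\pi}\Big)\varphi_0\;\xi_{11}\wedge\bar\xi_{11}.
\]
The Gram matrix $\beta$ amounts to the number $\Delta=|y'|^2-|y''|^2$, which takes
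both signs on $\cL$. Suppose that $\Delta<0$, and represent $\beta$ by
$\bx=(0,|\Delta|^{1/2})$. The tuple $\by=e^{-X_A}\bx$ has
$\sigma:=|y'|^2=|\Delta|\sinh^2|A|$ and $|\by|^2=2\sigma+|\Delta|$. The area
element of $D$ is proportional to $d\sigma\,d(\arg A)$. So $\kappa(1,\beta)$ is a
multiple of
\[
\int_0^\infty\Big(\sigma-\frac1{2\pi}\Big)e^{-2\pi\sigma}\,d\sigma=0 .
\]
The identity component of $\rO(2,2)$ is the product of the Siegel unipotent group,
the group $\GL_2^+(\R)$ and $\mathrm{SO}(2)\times\mathrm{SO}(2)$. The first factor
multiplies by a function of $\Delta$, and the second preserves the sign of
$\Delta$. The third rescales $u'$ and $v'$, and hence rescales $\varphi$.
Therefore $\kappa(\cdot,\beta)$ vanishes on the whole identity component when
$\Delta<0$.
\end{remark}

\end{document}
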